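# A short elementary proof of the Fässler–Orponen theorem on the Heisenberg Riesz transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fässler and Orponen proved that the Heisenberg Riesz transform is $L^2$-bounded on intrinsic Lipschitz graphs whose vertical oscillation satisfies a Dini condition. We give a short self-contained proof. It quotes no $T(b)$ theorem and no geometric measure theory of the Heisenberg group, and it uses neither dyadic cubes nor harmonicity.

## 1. Introduction

Write points of $\mathbb H=\mathbb R^3$ as $(x,y,t)=(z,t)$, where $z=x+iy$. The group law is
$$(x,y,t)(x',y',t')=\big(x+x',\,y+y',\,t+t'+\tfrac12(xy'-x'y)\big).$$
Let $X=\partial_x-\frac y2\partial_t$, $Y=\partial_y+\frac x2\partial_t$ and $\delta_r(z,t)=(rz,r^2t)$. Open balls and Hausdorff measure refer to the metric $d(p,q)=\|q^{-1}p\|$, where $\|(z,t)\|=\max\{|z|,2\sqrt{|t|}\}$. Lebesgue measure $|\cdot|$ is left and right invariant, and $|B(p,r)|=r^4|B(0,1)|$.

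Put $\sigma=|z|^2+4it$. The fundamental solution of $X^2+Y^2$ is $G=c/|\sigma|$, and the Riesz kernel, in complex form, is
$$K=XG-iYG=\bar zH,\qquad H=-2c\,\bar\sigma/|\sigma|^3 .$$

Let $\mathbb W=\{x=0\}$ and $e_s=(s,0,0)$. The graph $\Gamma=\{we_{\varphi(w)}:w\in\mathbb W\}$ of $\varphi:\mathbb W\to\mathbb R$ is *intrinsic $L$-Lipschitz* if
$$q^{-1}\Gamma\subset\mathcal C:=\{we_s: w\in\mathbb W,\ |s|\le L\|w\|\}\qquad\text{for all }q\in\Gamma. \tag{1}$$
Graphs over other vertical planes are rotations of these about the $t$-axis. Such rotations preserve the hypothesis and the conclusion of the theorem below, so we only consider $\mathbb W$.

The *vertical oscillation* of $\Omega\subset\mathbb H$ is
$$\operatorname{osc}_\Omega(B(p,r))=\frac1{r^5}\int_0^r\!\int_{B(p,r)}\big|\chi_\Omega(q)-\chi_\Omega(q\cdot(0,0,s^2))\big|\,dq\,ds .$$

**Theorem** (Fässler–Orponen [FO]). *Let $\Gamma$ be an intrinsic $L$-Lipschitz graph and $\Omega$ a component of $\mathbb H\setminus\Gamma$. Suppose that*
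$$\int_0^\infty \operatorname{osc}_\Omega(B(p,r))\,\frac{dr}r\le C_0\qquad\text{for all }p\in\Gamma. \tag{2}$$
*Then the operators*
$$R_\varepsilon f(p)=\int_{\Gamma\setminus B(p,\varepsilon)}K(q^{-1}p)f(q)\,d\mathcal H^3(q),\qquad\varepsilon>0,$$
*are bounded on $L^2(\mathcal H^3|_\Gamma)$, with a bound depending only on $L$ and $C_0$.*

### Previous work

Boundedness was first proved for compactly supported intrinsic $C^{1,\alpha}$ graphs [CFO]; see [CLZ] for step 2 Carnot groups. On graphs invariant under vertical translations it holds for smooth horizontally odd Calderón–Zygmund kernels [FO2]. Hypothesis (2) cannot simply be dropped [CLY].

The only proof of the full theorem that I know is the one in [FO]. It rests on Christ's local $T(b)$ theorem [Ch], the intrinsic Rademacher theorem [FSS2], the area and normal formulas of [CMPS], and the divergence theorem for sets of finite perimeter in $\mathbb H$ [FSS1]. It verifies the testing conditions by estimating four integrals, using both left- and right-invariant calculus.

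### What is new

The proof below needs none of those results. It has three parts.

1. **The test function comes from monotonicity** (§2). The indicator of $\Omega$ increases along a sector of horizontal directions, so the test function is just a Radon–Nikodym derivative.
2. **One identity gives all the testing conditions** (§3). Identity (5) treats the operator and its transpose alike, with no localisation to balls.
3. **A random walk gives the $L^2$ bound** (§4). We blur a point of $\Gamma$ by independent random steps of increasing size. This produces martingale differences that become Hölder continuous when the noise is averaged out. A single commutator estimate then suffices, and all the sums involved are finite.

Beyond basic measure theory we use only Doob's $L^2$ maximal inequality, Schur's test and the $5r$-covering lemma. The proof also gives more. It applies unchanged to every kernel $\bar zH$ in which $H$ is smooth off $0$, invariant under rotations of $z$, and $(-4)$-homogeneous.

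Several ideas are borrowed. Testing on the complex normal, and bounding the resulting $t$-derivative by the oscillation, are ideas of [FO]. The link between cones and horizontal normals is well known; compare [MV]. Martingales adapted to an accretive function come from [CJS], the use of randomness from [NTV], and reverse martingales of Markov chains from [Ro]. Proposition 3 is a known kind of $T(b)$ statement [DJS, NTV, HM], and only its proof is offered as new.

Implicit constants depend only on $L$, $C_0$ and the kernel.

## 2. The test function

If $we_s,w'e_{s'}\in\Gamma$, then (1) says that $|s'-s|\le L\|e_{-s}w^{-1}w'e_s\|$. Hence $\varphi$ is continuous, and $(q,s)\mapsto qe_s$ is a homeomorphism $\Gamma\times\mathbb R\to\mathbb H$. Let $\mu$ be the image of $dy\,dt$ under $w\mapsto we_{\varphi(w)}$. Since $(w,s)\mapsto we_s$ preserves Lebesgue measure,
$$\int_{\mathbb H}\psi=\int_\Gamma\int_{\mathbb R}\psi(qe_s)\,ds\,d\mu(q). \tag{3}$$
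In particular $|\Gamma|=0$, so the two components of $\mathbb H\setminus\Gamma$ have the same oscillation. We may therefore take $\Omega=\{qe_s:q\in\Gamma,\ s>0\}$. Put $\bar Z=X+iY$.

**Lemma 1.** (a) *$\mu(B(p,r))\lesssim r^3$ for all balls, and $\mathcal H^3|_\Gamma\lesssim\mu$.*

(b) *There is a Borel function $b$ on $\Gamma$ with $\operatorname{Re}b=1$ and $|b|\lesssim1$ such that*
$$\int\psi\, b\,d\mu=-\int_\Omega\bar Z\psi\qquad\text{for all }\psi\in C_c^\infty(\mathbb H).$$

*Proof.* The set $\mathcal C$ is closed and dilation invariant, and it omits $e_{\pm1}$. So (1) gives $\kappa=\kappa(L)>0$ such that
$$d(qe_s,\Gamma)\ge\kappa|s|\qquad(q\in\Gamma,\ s\in\mathbb R). \tag{4}$$

(a) By (3), $r\mu(B(p,r))\le|B(p,2r)|$. If $p,q\in\Gamma$ and $qe_s\in B(p,r)$, then $|s|<r/\kappa$ by (4). Thus (3) also gives
$$|B(p,r)|\le(2r/\kappa)\,\mu(B(p,r+r/\kappa)).$$
So $\mu(B(p,r))\gtrsim r^3$ for $p\in\Gamma$, and the $5r$-covering lemma yields $\mathcal H^3|_\Gamma\lesssim\mu$.

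(b) Since $X\psi(qe_s)=\partial_s[\psi(qe_s)]$, formula (3) gives $-\int_\Omega X\psi=\int\psi\,d\mu$. That is, $X\chi_\Omega=\mu$ as distributions.

Choose $\lambda>0$ with $\max\{\lambda,\sqrt{2\lambda}\}<\kappa$, and let $\gamma_s=(s,\pm\lambda s,0)$. Then $p\mapsto p\gamma_s$ is the flow of $X\pm\lambda Y$. For $q\in\Gamma$ and $s\neq0$, the point $q\gamma_s$ lies in $B(qe_s,\kappa|s|)$. This ball is connected and misses $\Gamma$, so $q\gamma_s\in\Omega$ exactly when $s>0$. A flow line can therefore enter $\Omega$ but never leave it.

The flow preserves Lebesgue measure, so the two distributions $(X\pm\lambda Y)\chi_\Omega=\mu\pm\lambda Y\chi_\Omega$ are nonnegative. They are thus measures, with sum $2\mu$. By Radon–Nikodym, $Y\chi_\Omega=a\mu$ with $a$ real and $|a|\le1/\lambda$. Take $b=1+ia$. ∎

## 3. The testing conditions

Fix $\eta\in C_c^\infty((\frac12,1))$ with $\int\eta(r)\,dr/r=1$. Define
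$$h=H\,\eta(|\sigma|^{1/2}),\qquad h_r=r^{-4}\,h\circ\delta_{1/r}=H\,\eta(|\sigma|^{1/2}/r),\qquad k_n=\int_{2^{-n-1}}^{2^{-n}}\bar z\,h_r\,\frac{dr}r .$$
Since $|\sigma(p)|^{1/2}\ge\|p\|$, both $h$ and $k_0$ belong to $C_c^\infty(B(0,1))$. Also $k_n=2^{3n}k_0\circ\delta_{2^n}$, and $K=\sum_{n\in\mathbb Z}k_n$ away from $0$. Define operators and their transposes by
$$T_nf(p)=\int k_n(q^{-1}p)f(q)\,d\mu(q),\qquad T_n^{\top}f(p)=\int k_n(p^{-1}q)f(q)\,d\mu(q).$$

**Lemma 2.** *For all integers $M\le N$ and all $p\in\Gamma$,*
$$\Big|\sum_{n=M}^NT_nb(p)\Big|+\Big|\sum_{n=M}^NT_n^{\top}b(p)\Big|\lesssim1 .$$

*Proof.* We use only that $h\in C_c^\infty(B(0,1))$ is invariant under rotations of $z$. Replacing $h(z,t)$ by $-h(z,-t)$ interchanges $T_n$ and $T_n^\top$, so it suffices to treat $T_n^\top$. The key identity is
$$\bar Z(\bar z\,h_r)=-r\,\partial_rh_r+\tfrac i2\,\partial_t(\sigma h_r). \tag{5}$$
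To check it, note that
$$\bar Z=\partial_x+i\partial_y+\tfrac i2z\partial_t,\qquad(x\partial_y-y\partial_x)h_r=0,\qquad-r\partial_rh_r=(4+x\partial_x+y\partial_y+2t\partial_t)h_r .$$
So both sides of (5) equal $(2+x\partial_x+y\partial_y+\frac i2|z|^2\partial_t)h_r$.

Let $\Omega'=p^{-1}\Omega$, $r_0=2^{-N-1}$ and $r_1=2^{-M}$. Lemma 1(b), left invariance and (5) give
$$\sum_{n=M}^NT_n^\top b(p)=\int_{\Omega'}(h_{r_1}-h_{r_0})-\frac i2\int_{r_0}^{r_1}\Big(\int_{\Omega'}\psi_r\Big)\frac{dr}r,\qquad\psi_r:=\partial_t(\sigma h_r).$$
The first term has modulus at most $2\|h\|_{L^1}$.

The function $\psi_r$ is $O(r^{-4})$ and is supported in $B(0,r)=\{|z|<r\}\times I$, where $I=(-r^2/4,r^2/4)$. It has mean zero on every vertical line. So we may subtract from $\chi=\chi_{\Omega'}(z,\cdot)$ its mean over $I$, and obtain
$$\Big|\int_I\chi\,\psi_r\,dt\Big|\lesssim r^{-6}\iint_{t,t'\in I,\ t<t'}|\chi(t)-\chi(t')|\,dt\,dt'\lesssim r^{-5}\int_0^r\!\int_I|\chi(t)-\chi(t+s^2)|\,dt\,ds .$$
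Integrating over $|z|<r$ gives
$$\Big|\int_{\Omega'}\psi_r\Big|\lesssim\operatorname{osc}_{\Omega'}(B(0,r))=\operatorname{osc}_\Omega(B(p,r)).$$
Now apply (2). ∎

## 4. The $L^2$ estimate

**Proposition 3.** *The operators $T=\sum_{n=M}^NT_n$ are bounded on $L^2(\mu)$, uniformly in $M\le N$.*

*Proof.* Let
$$A_nv(q)=2^{3n}\int_{B(q,2^{1-n})}|v|\,d\mu .$$
Then $A_n1\lesssim1$ by Lemma 1(a), so $\|A_nv\|_2\lesssim\|v\|_2$ by Schur's test. The function $k_0$ is Lipschitz for $d$, because Euclidean distance is $\lesssim d$ on bounded sets. Hence
$$|T_nv|\lesssim A_nv,\qquad|T_nv(q)-T_nv(q')|\lesssim2^nd(q,q')\,A_nv(q)\quad\text{if }d(q,q')\le2^{-n}. \tag{6}$$
The same bounds hold for $T_n^\top$.

**Step 1. A random walk and its martingales.** For $M\le j<N$, let $\xi_j$ be independent random points, with $\xi_j$ uniformly distributed in $B(0,2^{-j-2})$. Starting from $q\in\Gamma$, define
$$p_N=q,\qquad p_j=p_{j+1}\xi_j\quad(M\le j<N).$$
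Let $\Sigma$ be the space of pairs $(q,\xi)$, with the product of $\mu$ and the law of $\xi$. We regard functions on $\Gamma$ as functions on $\Sigma$ that depend only on $q$. We write $\mathbb E$ for the average over $\xi$ with $q$ fixed.

Let $\mathcal F_j$ be the $\sigma$-algebra generated by $p_M,\dots,p_j$, and let $P_j$ be the conditional expectation onto $\mathcal F_j$. Thus $P_N$ is the identity. The usual theory applies, since $\Sigma$ is a countable union of $\mathcal F_M$-measurable sets of finite measure.

Since $d(q,p_j)<2^{-j-1}$, the conditional law of the starting point given $\mathcal F_j$ is carried by $B(p_j,2^{-j-1})$. Fixing these conditional laws, we have, for all bounded Borel functions $v$ on $\Gamma$:
$$P_jv(q,\xi)\ \text{ is a weighted average of }v\text{ over }\Gamma\cap B(q,2^{-j}). \tag{7}$$

As $\operatorname{Re}P_jb=1$, we have $|P_jb|\ge1$. Define
$$E_ju=\frac{P_j(bu)}{P_jb},\qquad D_j=E_j-E_{j-1},\qquad\Delta_j=P_j-P_{j-1}\qquad(M\le j\le N),$$
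with $E_{M-1}=P_{M-1}=0$. The $E_j$ are symmetric for the bilinear form $\langle u,v\rangle=\int_\Sigma uvb$, and $E_jE_l=E_{\min(j,l)}$. So the $D_j$ are symmetric projections whose sum is the identity.

We claim that, for $u\in L^2(\Sigma)$ and $\beta\in L^\infty(\Sigma)$,
$$\sum_j\|D_ju\|_2^2\lesssim\|u\|_2^2,\qquad\sum_j\|P_ju\cdot D_j\beta\|_2^2\lesssim\|u\|_2^2\,\|\beta\|_\infty^2. \tag{8}$$
Let $u_j^*=\max_{l\le j}|P_lu|$. The increment $a_l=(u_l^*)^2-(u_{l-1}^*)^2$ is nonnegative and $\mathcal F_l$-measurable. Orthogonality and Doob's inequality $\|u_N^*\|_2\le2\|u\|_2$ give
$$\sum_j\|u_j^*\Delta_j\beta\|_2^2=\sum_l\int a_l\sum_{j\ge l}|\Delta_j\beta|^2=\sum_l\int a_l\,|\beta-P_{l-1}\beta|^2\le16\|u\|_2^2\,\|\beta\|_\infty^2 .$$
Both parts of (8) follow, because the identity $P_jb\cdot D_ju=\Delta_j(bu)-E_{j-1}u\cdot\Delta_jb$ implies
$$|D_ju|\le|\Delta_j(bu)|+(bu)_j^*\,|\Delta_jb|,\qquad|D_j\beta|\le|\Delta_j(b\beta)|+\|b\beta\|_\infty|\Delta_jb| .$$

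**Step 2. Averaging out the noise gives smoothness.** Let $u\in L^2(\Sigma)$ be bounded and $\mathcal F_m$-measurable. Put $\phi=\mathbb Eu$ and $U=(\mathbb E|u|^2)^{1/2}$, so that $|\phi|\le U$ and $\|U\|_2=\|u\|_2$. We claim that
$$|\phi(q)-\phi(q')|\lesssim2^{(m-n)/4}\big(U(q)+U(q')\big)\qquad\text{if }n\le N\text{ and }d(q,q')<2^{1-n}. \tag{9}$$

This is trivial for $n\le m$, so let $m<n\le N$. Freeze all the steps except $\xi_m$. Then $u$ is a function of $p_m$ alone. Put $r=2^{-m-2}$ and $\zeta=\xi_{N-1}\cdots\xi_{m+1}$, so that $\|\zeta\|\le r$. The point $p_m$ is uniformly distributed in $B=B(q\zeta,r)$ if the walk starts at $q$, and in $B'=B(q'\zeta,r)$ if it starts at $q'$.

Conjugating $v=q^{-1}q'$ by $\zeta$ changes only its $t$-coordinate, and by at most $r\|v\|$. So the distance between the two centres is
$$\rho=\|\zeta^{-1}v\zeta\|\le\|v\|+2\sqrt{r\|v\|}\lesssim2^{(m-n)/2}\,r .$$
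Since $B\cap B'\supset B(q\zeta,r-\rho)$, we have $|B\triangle B'|\le8(\rho/r)|B|$. By Cauchy–Schwarz,
$$\frac1{|B|}\Big|\int_Bu-\int_{B'}u\Big|\lesssim2^{(m-n)/4}\Big(\frac1{|B|}\int_B|u|^2+\frac1{|B|}\int_{B'}|u|^2\Big)^{1/2}.$$
Averaging over the frozen steps and using Jensen's inequality gives (9).

**Step 3. The commutator estimate.** For $u$ and $\phi$ as in Step 2, and $j\ge m$, we claim that
$$\|D_jT(b\phi)-\phi\,D_jTb\|_2\lesssim2^{(m-j)/4}\|u\|_2. \tag{10}$$
Let $V_n(q)=A_n(\phi-\phi(q))(q)$. By (9), $V_n\lesssim2^{(m-n)/4}(U+A_nU)$, and so
$$\|V_n\|_2\lesssim2^{(m-n)/4}\|u\|_2 .$$

*Large scales: $M\le n<j$.* Here $j>M$, so $D_j1=0$. By (7), for bounded $v$ on $\Gamma$,
$$|D_jv(q,\xi)|\lesssim\sup\{|v(q')-v(q)|:q'\in\Gamma\cap B(q,2^{1-j})\}.$$
Fix $(q,\xi)$ and apply this to $v=T_n\big(b(\phi-\phi(q))\big)$. With (6), this gives
$$|D_jT_n(b\phi)-\phi\,D_jT_nb|\lesssim2^{n-j}V_n .$$
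These scales therefore contribute at most a constant times $\sum_{n<j}2^{n-j}\|V_n\|_2\lesssim2^{(m-j)/4}\|u\|_2$.

*Small scales: $j\le n\le N$.* Let $S=\sum_{n=j}^NT_n$ and $\beta=Sb$. By (6),
$$\|S(b\phi)-\phi\beta\|_2\lesssim\sum_{n\ge j}\|V_n\|_2\lesssim2^{(m-j)/4}\|u\|_2 .$$
Since $D_j$ is bounded on $L^2$, it remains to compare $D_j(\phi\beta)$ with $\phi D_j\beta$. Lemma 2 gives $|\beta|\lesssim1$. So (7), and (9) with $n=j$, give
$$|E_l(\phi\beta)-\phi\,E_l\beta|\lesssim2^{(m-j)/4}(U+P_lU)\qquad\text{for }l\in\{j-1,j\}.$$
This proves (10).

**Step 4. Summation.** Let $f,g$ be bounded Borel functions on $\Gamma$ with bounded support. Put $f_m=\mathbb ED_mf$ and $g_j=\mathbb ED_jg$. Then $f=\sum_mf_m$ and $g=\sum_jg_j$, so
$$\langle T(bf),g\rangle=\sum_{m,j}\langle T(bf_m),g_j\rangle .$$
Consider the terms with $m\le j$. Since $b$ and $T(bf_m)$ depend only on $q$, and $D_j$ is a symmetric projection,
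$$\langle T(bf_m),g_j\rangle=\langle T(bf_m),D_jg\rangle=\langle D_jT(bf_m),D_jg\rangle .$$
By (10) with $u=D_mf$, this equals
$$\langle f_m\,D_jTb,\,D_jg\rangle+O\big(2^{(m-j)/4}\|D_mf\|_2\|D_jg\|_2\big).$$
The errors sum to $O(\|f\|_2\|g\|_2)$, by Cauchy–Schwarz and (8).

In the main terms, sum over $m$ first. Every partial sum $\sum_{m\le l}f_m=\mathbb EE_lf$ is dominated by $F=\mathbb E\,(bf)_N^*$, and $\|F\|_2\lesssim\|f\|_2$ by Doob's inequality. So the total of the main terms is bounded by a constant times
$$\sum_j\int F\,|D_jTb|\,|D_jg|=\sum_j\int P_jF\,|D_jTb|\,|D_jg|\lesssim\|F\|_2\|Tb\|_\infty\|g\|_2\lesssim\|f\|_2\|g\|_2 ,$$
by (8) and Lemma 2.

For the terms with $m>j$, write $\langle T(bf_m),g_j\rangle=\langle T^\top(bg_j),f_m\rangle$ and apply the same argument to $T^\top$, which also satisfies (6) and Lemma 2. Hence $|\langle T(bf),g\rangle|\lesssim\|f\|_2\|g\|_2$. Since $1\le|b|\lesssim1$, the proposition follows. ∎

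## 5. Proof of the theorem

Let $f\in L^1\cap L^2(\mathcal H^3|_\Gamma)$. By Lemma 1(a), $\mathcal H^3|_\Gamma=\theta\mu$ with $0\le\theta\lesssim1$. Choose $N$ with $2^{-N-1}\le\varepsilon<2^{-N}$.

The series $\sum_{n\le N}k_n$ converges uniformly and is $O(2^{3N})$. It equals $K$ outside $B(0,\varepsilon)$, because the $k_n$ with $n>N$ vanish there. Therefore
$$|R_\varepsilon f|\lesssim\lim_{M\to-\infty}\Big|\sum_{n=M}^NT_n(\theta f)\Big|+A_N(\theta f).$$
Proposition 3 and Fatou's lemma now give
$$\|R_\varepsilon f\|_{L^2(\theta\mu)}\lesssim\|R_\varepsilon f\|_{L^2(\mu)}\lesssim\|\theta f\|_{L^2(\mu)}\lesssim\|f\|_{L^2(\theta\mu)},$$
uniformly in $\varepsilon$. ∎

## References

These are cited for credit and context. No result from them is assumed in the proof.

- [CFO] V. Chousionis, K. Fässler, T. Orponen, *Boundedness of singular integrals on $C^{1,\alpha}$ intrinsic graphs in the Heisenberg group*, arXiv:1708.08444.
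- [Ch] M. Christ, *A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral*, Colloq. Math. 60/61 (1990).
- [CJS] R. Coifman, P. Jones, S. Semmes, *Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves*, J. Amer. Math. Soc. 2 (1989), 553–564.
- [CLY] V. Chousionis, S. Li, R. Young, *The Riesz transform on intrinsic Lipschitz graphs in the Heisenberg group*, arXiv:2207.03013.
- [CLZ] V. Chousionis, S. Li, L. Zhang, *Singular integrals on $C^{1,\alpha}$ intrinsic graphs in step 2 Carnot groups*, arXiv:2503.09779.
- [CMPS] G. Citti, M. Manfredini, A. Pinamonti, F. Serra Cassano, *Smooth approximation for intrinsic Lipschitz functions in the Heisenberg group*, Calc. Var. PDE 49 (2014).
- [DJS] G. David, J.-L. Journé, S. Semmes, *Opérateurs de Calderón–Zygmund, fonctions para-accrétives et interpolation*, Rev. Mat. Iberoamericana 1 (1985), no. 4, 1–56.
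- [FO] K. Fässler, T. Orponen, *Riesz transform and vertical oscillation in the Heisenberg group*, Anal. PDE 16 (2023), 309–340; arXiv:1810.13122.
- [FO2] K. Fässler, T. Orponen, *Singular integrals on regular curves in the Heisenberg group*, arXiv:1911.03223.
- [FSS1] B. Franchi, R. Serapioni, F. Serra Cassano, *Rectifiability and perimeter in the Heisenberg group*, Math. Ann. 321 (2001).
- [FSS2] B. Franchi, R. Serapioni, F. Serra Cassano, *Differentiability of intrinsic Lipschitz functions within Heisenberg groups*, J. Geom. Anal. 21 (2011).
- [HM] T. Hytönen, H. Martikainen, *Non-homogeneous $Tb$ theorem and random dyadic cubes on metric measure spaces*, arXiv:0911.4387.
- [MV] R. Monti, D. Vittone, *Sets with finite $\mathbb H$-perimeter and controlled normal*, Math. Z. 270 (2012).
- [NTV] F. Nazarov, S. Treil, A. Volberg, *The $Tb$-theorem on non-homogeneous spaces*, Acta Math. 190 (2003).
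- [Ro] G.-C. Rota, *An "Alternierende Verfahren" for general positive operators*, Bull. Amer. Math. Soc. 68 (1962).
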